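\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the consistency estimate\\ for Kac's model of elastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norris showed that two versions of Kac's model of colliding hard spheres, with $N$ and $N'\ge N$ particles, remain close in a weighted Wasserstein distance. The error is a negative power of $N$ given an initial moment of order $p>2$, and is $N^{-1/d}$ if $p>8$ and $d\ge3$. A short self-contained proof of both estimates is given. We subtract the martingale part from the difference of the two processes, control the remainder pathwise by Gronwall's lemma, and bound the martingale by itself. No branching process, coupling or stochastic convolution is needed. The proof also replaces the condition $p>8$ by $p>4d/(d-1)$ and improves the logarithmic factor when $d=2$.
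\end{abstract}

\section{Kac process and consistency estimate}\label{s:kac}

In Kac's model \cite{Kac}, a gas is described by the velocities of $N$ particles in $\R^d$, $d\ge2$, which change through random binary collisions. A collision with direction of separation $\sigma\in S^{d-1}$ replaces the velocities $v,v_*$ by
\[
v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad v_*'=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma ,
\]
so that momentum and energy are conserved. The rates are given by a kernel $B(z,d\sigma)$ on $\R^d\times S^{d-1}$, on which we make the same assumptions as Norris \cite{Norris}. For each unit vector $e$, the measure $B(e,\cdot)$ is a probability measure giving no mass to $\{-e,e\}$. For $a\ge0$ and orthogonal maps $O$,
\begin{equation}\label{sym}
B(ae,\cdot)=aB(e,\cdot),\qquad B(Oe,\cdot)=B(e,\cdot)\circ O^{-1}.
\end{equation}
For some $\kappa\in[1,\infty)$ and all $z,z'\in\R^d$,
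\begin{equation}\label{lip}
\|B(z,\cdot)-B(z',\cdot)\|_{\rm TV}\le\kappa|z-z'|.
\end{equation}
The basic example is that of hard spheres in $\R^3$, where $B(z,\cdot)$ is $|z|$ times the uniform distribution.

Write $\la f,\mu\ra=\int f\,d\mu$. Let $\cS$ be the set of probability measures $\mu$ on $\R^d$ with $\la v,\mu\ra=0$ and $\la|v|^2,\mu\ra=1$. For $N\ge2$, let $\cS_N$ consist of those which have the form $N^{-1}\sum_{i=1}^N\delta_{v_i}$. A \emph{Kac process} $(\mu^N_t)_{t\ge0}$ is a right-continuous Markov jump process in $\cS_N$ which moves from $\mu$ to
\[
\mu+N^{-1}(\delta_{v'}+\delta_{v_*'}-\delta_v-\delta_{v_*})
\quad\text{at rate}\quad N\,B(v-v_*,d\sigma)\,\mu(dv)\,\mu(dv_*).
\]
The total rate is at most $2N$, so there are finitely many jumps in each bounded time interval.

Set $\omega(v)=(1+|v|^2)^{1/2}$. Let $\cF$ be the set of functions $f$ for which $\hat f=f/\omega^2$ is bounded by $1$ and $1$-Lipschitz. The distance used in \cite{Norris} is
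\[
W(\mu,\nu)=\sup_{f\in\cF}\la f,\mu-\nu\ra,\qquad \mu,\nu\in\cS .
\]
To state the result, set
\[
r_N=\begin{cases}N^{-1/d},&d\ge3,\\[2pt] \sqrt{\log(N+1)/N},&d=2,\end{cases}
\qquad p_d=\frac{4d}{d-1},\qquad \theta=\min\Big\{1,\frac{d(p-2)}{p+2d}\Big\}.
\]
Thus $r_N$ is decreasing in $N$, $r_N\le1$, and $\theta=1$ exactly when $p\ge p_d$.

\begin{theorem}\label{main}
Let $B$ be as above. Let $\varepsilon\in(0,1]$, $\lambda\in[1,\infty)$, $T\in[0,\infty)$ and $p\in(2,\infty)\setminus\{p_d\}$. There is a constant $C(B,d,\varepsilon,\lambda,p,T)<\infty$ for which the following holds. Suppose that $N\le N'$, and that $(\mu^N_t)_{t\ge0}$ and $(\mu^{N'}_t)_{t\ge0}$ are Kac processes in $\cS_N$ and $\cS_{N'}$, with any joint law, satisfying
\begin{equation}\label{init}
\E\la|v|^p,\mu_0^N\ra\le\lambda,\qquad \E\la|v|^p,\mu_0^{N'}\ra\le\lambda .
\end{equation}
Then, with probability greater than $1-\varepsilon$,
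\[
\sup_{t\le T}W(\mu^N_t,\mu^{N'}_t)\le C\big(W(\mu^N_0,\mu^{N'}_0)+r_N^{\theta}\big).
\]
\end{theorem}

This contains both forms of Norris's estimate. Theorem 1.1 of \cite{Norris} asserts the bound with an error $N^{-\alpha}$, for some $\alpha(d,p)>0$, whenever $p>2$. We can take $\alpha=\theta/d$ for $d\ge3$ and any $\alpha\in(0,\theta/2)$ for $d=2$. The value $p=p_d$ is covered by lowering $p$ slightly.

Theorem 1.2 of \cite{Norris} assumes that $p>8$ and that the two processes are Markov in a common filtration. It gives the error $N^{-1/d}$ for $d\ge3$ and $N^{-1/2}\log N$ for $d=2$. Since $p_d\le8$, this follows from the case $\theta=1$, and the assumption on filtrations is not needed. We also recover Theorem 1.3 of \cite{Norris}, which has no moment condition.

\begin{corollary}\label{cor}
Let $\varepsilon\in(0,1]$ and $0<\tau\le T<\infty$. There is a constant $C(B,d,\varepsilon,\tau,T)<\infty$ such that any two Kac processes with $N\le N'$ particles satisfy, with probability greater than $1-\varepsilon$,
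\[
\sup_{\tau\le t\le T}W(\mu^N_t,\mu^{N'}_t)\le C\big(W(\mu^N_\tau,\mu^{N'}_\tau)+r_N\big).
\]
\end{corollary}

The starting point, as in \cite{Norris}, is that $\mu^N_t-\mu^{N'}_t$ solves a linear equation with random coefficients, driven by martingales. Solving this equation by variation of constants produces anticipating stochastic integrals, and much of \cite{Norris} is devoted to these. We do not solve it. The martingales enter additively, so they can be subtracted, at the cost of one extra power of $|v|$ in the norm in which they are measured. The norm of the remainder can then be differentiated in time directly.

Sections \ref{s:mart} and \ref{s:mom} introduce the martingales and prove a moment bound. The deterministic part of the argument is in Section \ref{s:stab}, and the martingales are estimated in Section \ref{s:max}. The two are combined in Section \ref{s:proof}. Earlier work, and the sources of the techniques, are discussed in Section \ref{s:prior}. We use without proof only textbook facts, such as the martingale formulas for jump processes with bounded rates and the inequalities of Doob and Gronwall. Unless we say otherwise, $C$ is a finite constant, depending only on $B,d,\lambda,p$ and $T$, which may change from line to line.

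\section{Martingale decomposition}\label{s:mart}

Write $\Delta f(v,v_*,\sigma)=f(v')+f(v_*')-f(v)-f(v_*)$. For finite signed measures $\mu,\nu$ of bounded support, define a signed measure $Q(\mu,\nu)$ by
\[
\la f,Q(\mu,\nu)\ra=\int\Delta f(v,v_*,\sigma)\,B(v-v_*,d\sigma)\,\mu(dv)\,\nu(dv_*).
\]
The map $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ leaves $\Delta f$ unchanged, so $Q$ is symmetric, by (\ref{sym}). For $\mu\in\cS_N$, the total variation measure $|Q(\mu,\mu)|$ is dominated by the measure $J(\mu)$ given by
\[
\la f,J(\mu)\ra=\int\{f(v')+f(v_*')+f(v)+f(v_*)\}\,B(v-v_*,d\sigma)\,\mu(dv)\,\mu(dv_*).
\]
Given a Kac process in $\cS_N$, set
\begin{gather*}
M^N_t=\mu^N_t-\mu^N_0-\int_0^tQ(\mu^N_s,\mu^N_s)\,ds,\\
\Gamma^N_t=\sum_{0<s\le t}|\mu^N_s-\mu^N_{s-}|+\int_0^tJ(\mu^N_s)\,ds,\qquad
\gamma^N=\E\int_0^TJ(\mu^N_s)\,ds .
\end{gather*}
All these measures are supported in the ball $\{|v|^2\le2N\}$, and
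\begin{equation}\label{var}
|M^N_t-M^N_s|\le\Gamma^N_t-\Gamma^N_s,\qquad s\le t.
\end{equation}

We need two standard consequences of the form of the jump rates; see \cite[Section 8]{DN} for calculations of this kind. First, the expected sum of the jumps in $\Gamma^N_T$ is at most $\gamma^N$, so
\begin{equation}\label{first}
\E\,\Gamma^N_T\le2\gamma^N .
\end{equation}
Second, for any bounded measurable $g:\R^d\to\mathbb{C}$, the process $\la g,M^N_t\ra$ is a martingale in the filtration of $\mu^N$, with
\[
\E|\la g,M^N_T\ra|^2=\frac1N\,\E\int_0^T\!\!\int|\Delta g|^2B(v-v_*,d\sigma)\,\mu^N_t(dv)\,\mu^N_t(dv_*)\,dt\le\frac4N\la|g|^2,\gamma^N\ra .
\]
So Doob's inequality gives
\begin{equation}\label{doob}
\E\sup_{t\le T}|\la g,M^N_t\ra|^2\le\frac{16}N\la|g|^2,\gamma^N\ra .
\end{equation}

\section{Moment estimate}\label{s:mom}

We begin with a form of Povzner's inequality \cite{Povzner}.

\begin{lemma}\label{pov}
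For $p>2$, there are constants $c>0$ and $C_0<\infty$, depending only on $B,d$ and $p$, such that, for all $N$ and all $\mu\in\cS_N$,
\[
\la|v|^p,Q(\mu,\mu)\ra\le C_0-c\la|v|^{p+1},\mu\ra .
\]
\end{lemma}

\begin{proof}
Consider the functions
\[
G(v,v_*)=\int\{|v'|^p+|v_*'|^p-|v|^p-|v_*|^p\}B(v-v_*,d\sigma),\qquad H(v,v_*)=|v|^p|v_*|+|v||v_*|^p .
\]
By (\ref{sym}) and (\ref{lip}), both are continuous and homogeneous of degree $p+1$. On the compact set $\Sigma=\{|v|^{p+1}+|v_*|^{p+1}=1\}$, the function $H$ vanishes only where one velocity is $0$ and the other is a unit vector $e$. At such a point, $|v'|^2+|v_*'|^2=1$, and both terms are positive unless $\sigma=\pm e$. Hence $G<0$ there.

Choose $c>0$ so that $G<-c$ on $\Sigma\cap\{H=0\}$. On the compact set $\Sigma\cap\{G\ge-c\}$, the function $H$ is bounded away from $0$, so $G+c\le C_1H$ on all of $\Sigma$, for some constant $C_1$. By homogeneity,
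\[
G(v,v_*)\le-c(|v|^{p+1}+|v_*|^{p+1})+C_1H(v,v_*),\qquad v,v_*\in\R^d .
\]
Integrate against $\mu\otimes\mu$ and use $\la|v|,\mu\ra\le1$. The lemma follows on choosing $C_0$ so that $2C_1x^p\le cx^{p+1}+C_0$ for all $x\ge0$.
\end{proof}

\begin{proposition}\label{mom}
Let $p>2$ and suppose that $\E\la|v|^p,\mu^N_0\ra\le\lambda$. Then
\[
\E\int_0^T\la\omega^{p+1},\mu^N_t\ra\,dt\le C,\qquad \la\omega^p,\gamma^N\ra\le C .
\]
\end{proposition}

\begin{proof}
Since $\E\la|v|^p,M^N_T\ra=0$, Lemma \ref{pov} gives
\[
0\le\E\la|v|^p,\mu^N_T\ra\le\lambda+C_0T-c\,\E\int_0^T\la|v|^{p+1},\mu^N_t\ra\,dt,
\]
which implies the first bound. Each of $\omega(v')$, $\omega(v_*')$ and $|v-v_*|$ is at most $2\max\{\omega(v),\omega(v_*)\}$. So $\la\omega^p,J(\mu)\ra\le C\la\omega^{p+1},\mu\ra$, and the second bound follows from the first.
\end{proof}

\section{Pathwise stability}\label{s:stab}

For $q=2,3$, let $\cF_q$ be the set of functions $f$ such that, for all $v,u\in\R^d$,
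\[
|f(v)|\le\omega(v)^q,\qquad |f(v)-f(u)|\le\big(\omega(v)^q+\omega(u)^q\big)|v-u| .
\]
For a finite signed measure $\xi$ of bounded support, set $\|\xi\|_q=\sup_{f\in\cF_q}\la f,\xi\ra$. Then $\|\xi\|_2\le\|\xi\|_3$ and $\|\xi\|_2\le\la\omega^2,|\xi|\ra$. We have also
\begin{equation}\label{equiv}
W(\mu,\nu)\le\|\mu-\nu\|_2\le3W(\mu,\nu).
\end{equation}
To see this, write
\[
f(v)-f(u)=\omega(v)^2\big(\hat f(v)-\hat f(u)\big)+\hat f(u)\big(|v|^2-|u|^2\big).
\]
If $|\hat f|\le1$, the last term is bounded in modulus by $\max\{\omega(v)^2,\omega(u)^2\}|v-u|$. Labelling the points so that $|v|\le|u|$ shows that $\cF\subseteq\cF_2$. The opposite labelling shows that $\cF_2\subseteq3\cF$.

For a Borel set $K\subseteq\R^d$, define
\[
D^N(K)=\sup_{t\le T}\|1_KM^N_t\|_3+\la\omega^21_{K^c},\Gamma^N_T\ra .
\]
This measures the martingale in a weak norm on $K$, and in total variation off $K$. It is a random variable, because the suprema over $t$ and $f$ can be restricted to countable sets. When $p>p_d$ we shall simply take $K=\R^d$. The following estimate holds path by path, which is why the joint law of the two processes plays no role.

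\begin{proposition}\label{stab}
For any two Kac processes, and any Borel sets $K,K'\subseteq\R^d$,
\[
\sup_{t\le T}W(\mu^N_t,\mu^{N'}_t)\le\big(3W(\mu^N_0,\mu^{N'}_0)+D^N(K)+D^{N'}(K')\big)\exp\Big\{4\kappa\int_0^T\la\omega^3,\mu^N_t+\mu^{N'}_t\ra\,dt\Big\}.
\]
\end{proposition}

The proof rests on an estimate for one Euler step of the linearized equation. The operator $Q(\cdot,\rho)$ loses a power of $|v|$, and this is seen in the term $\|\eta\|_3$ below. No power is lost on $\xi$, because the unbounded part of the gain term is cancelled by the loss term.

\begin{lemma}\label{step}
Let $\rho\in\cS$ and let $\xi,\eta$ be finite signed measures, all three supported in $\{|v|\le\ell/2\}$. Set $m=\la\omega^3,\rho\ra$. Then, for $0\le h\le1/\ell$,
\[
\|\xi+hQ(\xi+\eta,\rho)\|_2\le\|\xi\|_2+4\kappa mh\big(\|\xi\|_2+\|\eta\|_3\big).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest-point projection onto the ball $\{|z|\le\ell\}$, and set $B_\ell(z,\cdot)=B(\pi(z),\cdot)$. This kernel has mass $|z|\wedge\ell$, and it satisfies (\ref{lip}) because $\pi$ is $1$-Lipschitz. Fix $f\in\cF_2$ and define
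\[
Lf(v)=\int\Delta f(v,v_*,\sigma)\,B_\ell(v-v_*,d\sigma)\,\rho(dv_*),\qquad a(v)=\int(|v-v_*|\wedge\ell)\,\rho(dv_*).
\]
By the assumption on supports,
\begin{equation}\label{dual}
\la f,\xi+hQ(\xi+\eta,\rho)\ra=\la f+hLf,\xi\ra+h\la Lf,\eta\ra .
\end{equation}
Since $\rho\in\cS$, we have $m\ge\la\omega^2,\rho\ra=2$ and $a(v)\le\ell\wedge\omega(v)$. Since $|v-v_*|\le\omega(v)\omega(v_*)$, we have $\int|v-v_*|\,\omega(v_*)^2\rho(dv_*)\le m\,\omega(v)$. We claim that, for all $v,u\in\R^d$,
\begin{align}
|Lf(v)+a(v)f(v)|&\le(a(v)+3\kappa m)\,\omega(v)^2,\label{c0}\\
|Lf(v)-Lf(u)+a(v)(f(v)-f(u))|&\le(a(v)+3\kappa m)\big(\omega(v)^2+\omega(u)^2\big)|v-u| .\label{c1}
\end{align}

The expression on the left of (\ref{c0}) is the integral of $f(v')+f(v_*')-f(v_*)$ against $B_\ell(v-v_*,d\sigma)\rho(dv_*)$. By conservation of energy, the integrand is bounded by $\omega(v)^2+2\omega(v_*)^2$. So the integral is bounded by $a(v)\omega(v)^2+2m\,\omega(v)$, which proves (\ref{c0}).

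Write $u',u_*'$ for the outcome of the collision $(u,v_*,\sigma)$. The expression on the left of (\ref{c1}) is
\begin{align*}
&\int\{f(v')-f(u')+f(v_*')-f(u_*')\}\,B_\ell(v-v_*,d\sigma)\,\rho(dv_*)\\
&\qquad+\int\Delta f(u,v_*,\sigma)\,\{B_\ell(v-v_*,d\sigma)-B_\ell(u-v_*,d\sigma)\}\,\rho(dv_*).
\end{align*}
By the triangle inequality, $|v'-u'|$ and $|v_*'-u_*'|$ are at most $|v-u|$. So, by conservation of energy, the first integrand is bounded by $(\omega(v)^2+\omega(u)^2+2\omega(v_*)^2)|v-u|$. The first integral is therefore bounded by
\[
\big\{a(v)\big(\omega(v)^2+\omega(u)^2\big)+2m\,\omega(v)\big\}|v-u| .
\]
The second integrand is bounded by $2\omega(u)^2+2\omega(v_*)^2$. So, by (\ref{lip}), the second integral is bounded by $\kappa(2\omega(u)^2+4)|v-u|\le3\kappa m\,\omega(u)^2|v-u|$. Adding the two bounds proves (\ref{c1}).

Now $1-ha(v)\ge0$. Add $h$ times (\ref{c0}) and (\ref{c1}) to $1-ha(v)$ times the corresponding inequalities defining $\cF_2$. The terms in $a(v)$ cancel, and we obtain
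\[
f+hLf\in(1+3\kappa mh)\cF_2 .
\]
On the other hand, $2a(v)+3\kappa m\le4\kappa m\,\omega(v)$, so (\ref{c0}) and (\ref{c1}) also give
\[
|Lf(v)|\le4\kappa m\,\omega(v)^3,\qquad|Lf(v)-Lf(u)|\le4\kappa m\,\omega(v)\big(\omega(v)^2+\omega(u)^2\big)|v-u| .
\]
On labelling the points so that $|v|\le|u|$, we see that $Lf\in4\kappa m\cF_3$. The lemma now follows from (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Set $\nu_t=\mu^N_t-\mu^{N'}_t$, $\rho_t=(\mu^N_t+\mu^{N'}_t)/2$ and $m_t=\la\omega^3,\rho_t\ra$. Split $M^N_t-M^{N'}_t$ as $X_t+Y_t$, where $X_t=1_KM^N_t-1_{K'}M^{N'}_t$. Set
\[
x=\sup_{t\le T}\|X_t\|_3,\qquad y_t=\la\omega^21_{K^c},\Gamma^N_t\ra+\la\omega^21_{(K')^c},\Gamma^{N'}_t\ra .
\]
Then $x+y_T\le D^N(K)+D^{N'}(K')$, and $\|Y_t-Y_s\|_2\le y_t-y_s$ for $s\le t$, by (\ref{var}). Since $Q$ is bilinear and symmetric, the process $\xi_t=\nu_t-X_t$ satisfies
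\[
\xi_t=\nu_0+Y_t+\int_0^t2Q(\nu_s,\rho_s)\,ds .
\]

The jump times of the two Kac processes cut $[0,T]$ into finitely many intervals. On each of them, $\nu_t$ and $\rho_t$ are constant, while $\xi_t$ and $y_t$ are affine in $t$. For $t$ inside such an interval, and small $h>0$, we have exactly
\[
\xi_{t+h}=\xi_t+2hQ(\xi_t+X_t,\rho_t)+Y_{t+h}-Y_t .
\]
All the measures have bounded support, so Lemma \ref{step} gives, for small $h>0$,
\[
\|\xi_{t+h}\|_2\le\|\xi_t\|_2+8\kappa m_th\big(\|\xi_t\|_2+x\big)+y_{t+h}-y_t .
\]
Thus $\|\xi_t\|_2-y_t$, which is Lipschitz on each interval, has derivative at most $8\kappa m_t(\|\xi_t\|_2+x)$ almost everywhere. It has no upward jumps, because $\xi$ and $Y$ have the same jumps. Hence, for $t\le T$,
\[
\|\xi_t\|_2+x\le\|\nu_0\|_2+x+y_T+\int_0^t8\kappa m_s\big(\|\xi_s\|_2+x\big)\,ds .
\]
Since $\|\nu_t\|_2\le\|\xi_t\|_2+x$, the result follows from Gronwall's lemma and (\ref{equiv}).
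\end{proof}

\section{Maximal inequality for the martingale}\label{s:max}

This section concerns a single Kac process, with $\E\la|v|^p,\mu^N_0\ra\le\lambda$ and $p\in(2,\infty)\setminus\{p_d\}$.

\begin{proposition}\label{noise}
There is a nonrandom Borel set $K\subseteq\R^d$ such that $\E D^N(K)\le Cr_N^\theta$.
\end{proposition}

For $j\in\mathbb{Z}^d$, set $U_j=j+[0,1)^d$ and $\gamma_j=\gamma^N(U_j)$. Within distance $1$ of $U_j$, the weight $\omega$ is comparable to $\omega(j)$, with constants depending only on $d$. So, by Proposition \ref{mom},
\begin{equation}\label{sum}
\sum_j\omega(j)^p\gamma_j\le C .
\end{equation}
We treat one cube at a time, by the Fourier smoothing argument which Bobkov and Ledoux \cite{BL} used for empirical measures.

\begin{lemma}\label{cube}
For all $j\in\mathbb{Z}^d$,
\[
\E\sup_{t\le T}\|1_{U_j}M^N_t\|_3\le C\omega(j)^3\,r_N\,\gamma_j^{1-1/d}.
\]
\end{lemma}

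\begin{proof}
If $\gamma_j=0$, the left side vanishes by (\ref{var}) and (\ref{first}), so assume that $\gamma_j>0$. Write $U=U_j$. Given $f\in\cF_3$, set $g(v)=f(v)(1-\operatorname{dist}(v,U))^+$. Then $g=f$ on $U$, and $g$ is supported in a cube of side $3$. Its supremum norm and Lipschitz constant are at most $C\omega(j)^3$. So, by Plancherel's theorem, its Fourier transform $\tilde g(k)=\int e^{-ik\cdot v}g(v)\,dv$ satisfies
\[
\int(1+|k|^2)|\tilde g(k)|^2dk=(2\pi)^d\int(g^2+|\nabla g|^2)\,dv\le C\omega(j)^6 .
\]
For $s>0$, let $g_s$ be the convolution of $g$ with the centred Gaussian density of variance $s^2$ in each coordinate. Then
\[
|g-g_s|\le Cs\,\omega(j)^3,\qquad g_s(v)=(2\pi)^{-d}\int\tilde g(k)\,e^{-s^2|k|^2/2}e^{ik\cdot v}\,dk .
\]
Write $f=(g-g_s)+g_s$ on $U$. Use (\ref{var}) for the first part and Cauchy--Schwarz for the second to obtain, for $t\le T$,
\[
\la f,1_UM^N_t\ra\le C\omega(j)^3\bigg\{s\,\Gamma^N_T(U)+\bigg(\int\big|\la e^{ik\cdot v}1_U,M^N_t\ra\big|^2\,\frac{e^{-s^2|k|^2}}{1+|k|^2}\,dk\bigg)^{1/2}\bigg\}.
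\]
The right side does not involve $f$. Take the supremum over $t$ inside the integral, and then take expectations. By (\ref{first}), (\ref{doob}) and Jensen's inequality,
\[
\E\sup_{t\le T}\|1_UM^N_t\|_3\le C\omega(j)^3\Big\{s\gamma_j+\sqrt{I(s)\gamma_j/N}\Big\},\qquad I(s)=\int\frac{e^{-s^2|k|^2}}{1+|k|^2}\,dk .
\]
Choose $s=(N\gamma_j)^{-1/d}$, so that $s\gamma_j=N^{-1/d}\gamma_j^{1-1/d}$. For $d\ge3$, scaling gives
\[
I(s)\le\int e^{-s^2|k|^2}|k|^{-2}dk=Cs^{2-d}=Cs^2N\gamma_j,
\]
so the square root is at most $Cs\gamma_j$. For $d=2$, since $s^{-2}=N\gamma_j\le CN$ by (\ref{sum}),
\[
I(s)=\pi\int_0^\infty\frac{e^{-s^2x}}{1+x}\,dx\le\pi\big(\log(1+s^{-2})+1\big)\le C\log(N+1).
\]
In both cases the claimed bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
For $R\in[1,\infty]$, let $K$ be the union of the cubes $U_j$ with $\omega(j)\le R$. By Lemma \ref{cube}, H\"older's inequality and (\ref{sum}),
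\[
\E\sup_{t\le T}\|1_KM^N_t\|_3\le Cr_N\sum_{\omega(j)\le R}\omega(j)^3\gamma_j^{1-1/d}\le Cr_N\bigg(\sum_{\omega(j)\le R}\omega(j)^{3d-p(d-1)}\bigg)^{1/d}.
\]
If $p>p_d$, then $3d-p(d-1)<-d$, so the last sum converges over all of $\mathbb{Z}^d$. We take $R=\infty$ and obtain $\E D^N(\R^d)\le Cr_N$.

If $p<p_d$, the last sum is at most $CR^{4d-p(d-1)}$. Moreover, by (\ref{first}) and (\ref{sum}),
\[
\E\la\omega^21_{K^c},\Gamma^N_T\ra\le C\sum_{\omega(j)>R}\omega(j)^2\gamma_j\le CR^{2-p}.
\]
Hence $\E D^N(K)\le CR^{2-p}(r_NR^{2+p/d}+1)$. The choice $R=r_N^{-d/(p+2d)}$ gives $\E D^N(K)\le Cr_N^\theta$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose sets $K$ and $K'$ for the two processes by Proposition \ref{noise}, and set
\[
A=\int_0^T\la\omega^3,\mu^N_t+\mu^{N'}_t\ra\,dt,\qquad D=D^N(K)+D^{N'}(K').
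\]
Since $p+1>3$, Proposition \ref{mom} gives $\E A\le C$. Since $r_{N'}\le r_N$, we have $\E D\le Cr_N^\theta$. By Markov's inequality, with probability at least $1-2\varepsilon/3$, both $A\le3C/\varepsilon$ and $D\le3Cr_N^\theta/\varepsilon$. On this event, Proposition \ref{stab} gives
\[
\sup_{t\le T}W(\mu^N_t,\mu^{N'}_t)\le e^{12\kappa C/\varepsilon}\big(3W(\mu^N_0,\mu^{N'}_0)+3Cr_N^\theta/\varepsilon\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Set $\phi(t)=\E\la|v|^9,\mu^N_t\ra$, which is a Lipschitz function of $t$. Jensen's inequality for the probability measure $|v|^2\,\E\mu^N_t(dv)$ gives $\E\la|v|^{10},\mu^N_t\ra\ge\phi(t)^{8/7}$. So, by Lemma \ref{pov} with $p=9$, we have $\phi'\le C_0-c\phi^{8/7}$ almost everywhere. While $\phi>(2C_0/c)^{7/8}$, the function $\phi^{-1/7}$ therefore increases at rate at least $c/14$. Hence
\[
\phi(\tau)\le\max\big\{(2C_0/c)^{7/8},(14/(c\tau))^7\big\},
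\]
and the same bound holds for $N'$. Now apply Theorem \ref{main}, with $p=9$, to the Kac processes $(\mu^N_{\tau+t})_{t\ge0}$ and $(\mu^{N'}_{\tau+t})_{t\ge0}$.
\end{proof}

\section{Relation to earlier work}\label{s:prior}

Convergence of the hard-sphere Kac process to the spatially homogeneous Boltzmann equation was proved by Sznitman \cite{Sznitman} and made quantitative by Mischler and Mouhot \cite{MM}. Norris \cite[Section 10]{Norris} passes from the consistency estimate to a pathwise rate for this convergence; we have not revisited that step. Rates obtained by coupling individual particles can be found in \cite{FM} for the Nanbu system and in \cite{LXZ} for the Kac system.

The closest work is \cite{Norris} itself. From there we take the problem, the distance $W$, the linear equation for $\mu^N_t-\mu^{N'}_t$, and the use of energy conservation together with the inequality $|v'-u'|\le|v-u|$. Lemma \ref{step} is an infinitesimal counterpart of \cite[Proposition 4.3]{Norris}, which is proved by coupling signed branching processes. Norris remarks, in Section 4 of that paper, that a direct analysis of the linear equation might be possible. Our Section \ref{s:stab} provides one. Together with Section \ref{s:max}, it takes the place of Sections 4--8 and the Appendix of \cite{Norris}.

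Heydecker \cite{Heydecker} avoids anticipating integrals in another way, by interpolating along the Boltzmann flow. His argument uses the stability estimates of \cite{MM} as well as Norris's linearized operators. It gives much better dependence on $T$ than ours, including bounds uniform in time. The exponents there are below $1/d$, and the initial distance enters through a H\"older power.

The individual techniques used here are known. Subtracting additive noise to obtain an equation which can be treated pathwise is a standard device for stochastic differential equations; see, for example, \cite{DPD}. Bounding the growth of a norm by means of one Euler step is the dissipativity method of Lumer and Phillips \cite{LP}. The cancellation in (\ref{c0}) is the one behind weighted total variation estimates for the Boltzmann equation \cite{DiBlasio,LM}. Moment bounds for the Kac process based on Povzner's inequality appear in \cite{MM,Norris}.

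The smoothing in Lemma \ref{cube} is that of \cite{BL}, which builds on \cite{AST}, and summing local estimates by means of moments follows the pattern of \cite{FG}. Peyre \cite{Peyre} used negative Sobolev norms to control the fluctuations of collision processes, with bounds for Maxwellian models.

The rate $r_N$ is the usual Wasserstein rate for independent samples; for $d=2$ it is that of \cite{AKT}. We do not claim that the threshold $p_d$ is sharp. For independent samples, the corresponding threshold in the distance $W$ is $3d/(d-1)$, by \cite[Section 9]{Norris}.

\end{document}
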